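\documentclass{amsart}
\usepackage{amssymb,enumerate,hyperref}

\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\e}{\varepsilon}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pargr}[lma]{}
\newtheorem{rmk}[lma]{Remark}
\newtheorem{quest}[lma]{Question}
\newtheorem{exmpl}[lma]{Example}

\begin{document}

\title{The generator problem for tensor products of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L06, 46L85}
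\keywords{Generator problem, tensor products, Jiang--Su algebra, Villadsen algebras}

\begin{abstract}
Thiel and Winter proved that a tensor product $A\otimes B$ of separable, unital $C^*$-algebras is singly generated if $A$ contains a sequence of orthogonal, full elements and $B$ contains the Jiang--Su algebra $\ZZ$ unitally.
We weaken each of these hypotheses.
First, $\ZZ$ can be replaced by any simple, infinite-dimensional, unital subalgebra $C\subset B$, and then $A\otimes B$ needs no more generators than $C$. This bound is attained for every number of generators.
Second, if $\ZZ$ is kept, then it is enough that $A$ has no finite-dimensional representations, and this condition is best possible.

We also show that the hypothesis on $B$ cannot be dropped: there is a simple, unital AH-algebra none of whose finite tensor powers is finitely generated.
Thus the theorem of Ge and Popa on tensor products of $\mathrm{II}_1$-factors fails for simple $C^*$-algebras.
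\end{abstract}

\maketitle

\section{Introduction}

The generator problem asks how many elements are needed to generate a given operator algebra.
We count self-adjoint generators and write $\gen(A)$ for their least number, so that $A$ is singly generated when $\gen(A)\le2$.

For separably-acting von Neumann algebras the problem goes back to Kadison, and a positive solution has recently been announced in \cite{OAI}.
Among the earlier results is the theorem of Ge and Popa, \cite[Theorem 6.2]{GP}, that the tensor product of two separably-acting $\mathrm{II}_1$-factors is singly generated.
The subject of this paper is its $C^*$-algebraic counterpart.

\begin{quest}\label{q:GP}
Is the tensor product of two simple, infinite-dimensional, separable, unital $C^*$-algebras singly generated?
\end{quest}

Thiel and Winter, \cite{TW}, single out three ways in which a unital $C^*$-algebra $A$ can be far from commutative. Each implies the next:
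\begin{enumerate}[\quad(1)]
\item $A$ has a simple, infinite-dimensional, unital subalgebra,
\item $A$ contains a sequence of pairwise orthogonal, full, positive elements,
\item $A$ has no finite-dimensional representations.
\end{enumerate}
Their main result, \cite[Theorem 3.5]{TW}, is a partial answer to Question \ref{q:GP}. For separable, unital $A$ and $B$, it says that $A\otimes_{\max}B$ is singly generated if $A$ satisfies (2) and the Jiang--Su algebra $\ZZ$ embeds unitally into $B$.
In particular, separable, unital, $\ZZ$-stable $C^*$-algebras are singly generated, which extends results of Olsen and Zame, \cite{OZ}, and of Li and Shen, \cite{LS}.

Later work has concentrated on regularity properties.
Thiel, \cite{Thi2}, showed that generators are generic in separable, $\ZZ$-stable $C^*$-algebras of real rank zero.
Single generation was proved for simple, unital AH-algebras with diagonal maps by Li, Niu and Ruzicka, \cite{LNR}, and for several classes of algebras with comparison by Bouwen, Castillejos and Curda, \cite{BCC}.
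Elliott, Li and Niu, \cite{ELN2}, proved it for separable, unital algebras that have a tracial state, have strict comparison by tracial states, and contain $\ZZ$ unitally.
In the other direction, they found a simple, unital AH-algebra that is not singly generated, \cite{ELN1}.
The building blocks of that example have dimension comparable to their rank. Its tensor square therefore has slow dimension growth, and it does not decide Question \ref{q:GP}.

We improve the theorem of Thiel and Winter in both hypotheses, without any assumption on comparison.
If $A$ satisfies (2), and $C\subset B$ is a unital subalgebra that satisfies (1), then
\begin{equation}\label{eq:main}
\gen(A\otimes_{\max}B)\le\gen(C),
\end{equation}
see Theorem \ref{thm:main}.
Thus, $\ZZ$ can be replaced by any singly generated, simple, infinite-dimensional, unital $C^*$-algebra, and such an algebra need not contain $\ZZ$ unitally.
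For the algebras in Question \ref{q:GP} we obtain
\[
\gen(A\otimes B)\le\min\{\gen(A),\gen(B)\}.
\]
We also determine the exact hypothesis on $A$ when $\ZZ$ is kept. The algebra $A\otimes_{\max}B$ is singly generated for every separable, unital $B$ containing $\ZZ$ unitally if and only if $A$ satisfies (3), see Theorem \ref{thm:Z}.
We do not know whether the two weakenings can be made at the same time.

One would like to remove the hypothesis on $B$ altogether, but the answer to Question \ref{q:GP} is negative.
We construct a simple, unital AH-algebra $A$ such that $A^{\otimes s}$ is not finitely generated for any $s\ge1$, see Theorem \ref{thm:powers}.
Moreover, for every $d\ge2$ there are simple, unital AH-algebras with $\gen(A\otimes B)=\gen(B)=d$, see Theorem \ref{thm:sharp}. So \eqref{eq:main} is sharp.

The paper is organized as follows.
Section \ref{s:prelim} collects notation and standard facts.

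Section \ref{s:results} contains the positive results.
The new ingredient is Proposition \ref{prop:room}, which turns arbitrary generators of $C$ into equally many generators of $A\otimes C$ that leave a hereditary subalgebra free for further use.
The way in which this subalgebra is filled in Theorem \ref{thm:main} is taken from \cite{TW}.
For Theorem \ref{thm:Z} we fill it by a Baire category argument, of the kind used by Thiel for the generator rank, \cite{Thi1}.

Section \ref{s:counter} contains the counterexamples.
They are Villadsen algebras of the second type, \cite{Vil}.
The idea of using an Euler class to find a subspace that is invariant under all generators is due to Elliott, Li and Niu, \cite{ELN1}. We make this obstruction survive in tensor products.

In Section \ref{s:appl} we give applications, among them to reduced group $C^*$-algebras, and we state two open questions.

\section{Preliminaries}\label{s:prelim}

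\noindent
Subalgebras are sub-$C^*$-algebras, and a unital subalgebra contains the unit of the ambient algebra.
Representations of unital algebras are unital and nonzero.
We regard unital algebras $A$ and $B$ as commuting subalgebras of $A\otimes_{\max}B$ and write $ab$ for $a\otimes b$.

\begin{pargr}\label{p:gen}
We let $\gen(A)\in\{1,2,\ldots,\infty\}$ be the least number of self-adjoint elements that generate the separable $C^*$-algebra $A$.
If $A=C^*(1,x_1,\ldots,x_d)$ with $x_j$ self-adjoint, then $\gen(A)\le d$, since we can make $x_1$ invertible by adding a scalar.
The number $\gen(A)$ does not increase in quotients. Hence upper bounds for the maximal tensor product hold for every $C^*$-tensor product.
\end{pargr}

\begin{pargr}\label{p:full}
Let $e$ be a full, positive element of a unital $C^*$-algebra.
Then $(e-\e)_+$ is full for small $\e>0$, and there are finitely many $c_k$ with $\sum_kc_k^*e^2c_k=1$.
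An element that is full in a unital subalgebra is full in the ambient algebra.

We will use a condition on a unital $C^*$-algebra $C$ that lies between (1) and (2):
\begin{enumerate}
\item[$(2^+)$] $C$ satisfies (2), and for every $n$ there are a full, positive $f\in C$ and $v_1,\ldots,v_n\in C$ with $v_k^*v_l=\delta_{kl}f$.
\end{enumerate}
To see that (1) implies $(2^+)$, let $C_0\subset C$ be simple, infinite-dimensional and unital.
It contains a sequence of nonzero, orthogonal, positive elements.
By Glimm's lemma, \cite[Proposition 4.10]{KR}, there is a nonzero morphism $\varphi\colon C_0((0,1])\otimes M_n\to C_0$, and we set $v_k=\varphi(t\otimes e_{k1})$.
Now use that nonzero elements of $C_0$ are full.
Note that $(2^+)$ forces $C$ to be noncommutative, so that $\gen(C)\ge2$.
\end{pargr}

\begin{pargr}\label{p:vN}
We need three facts about von Neumann algebras.
\begin{enumerate}[(a)]
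\item If a unital $C^*$-algebra $E$ acts in its universal representation, and $D\subset E$ is a unital subalgebra, then $D''\cap E=D$. This follows from the bicommutant theorem and the Hahn--Banach theorem.
\item If $\mathcal M\subset B(H)$ is a factor, then multiplication $\mathcal M\odot\mathcal M'\to B(H)$ is injective on the algebraic tensor product, \cite[Theorem 5.5.4]{KaRi}.
\item Each self-adjoint element $y$ of a von Neumann algebra has a central cover $\bar y$, the least central self-adjoint element above $y$, see \cite[2.6.2]{Ped}.
For a central projection $c$ and $s\in\RR$, minimality shows that $\bar yc\le sc$ if and only if $yc\le sc$. Hence $1_{(s,\infty)}(\bar y)$ is the central support of $1_{(s,\infty)}(y)$.
\end{enumerate}
\end{pargr}

\begin{pargr}\label{p:Z}
The Jiang--Su algebra is simple, unital and infinite-dimensional. It satisfies $\ZZ\cong\ZZ\otimes\ZZ$ and embeds unitally into $M_{2^\infty}$, see \cite{JS}.
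By \cite{RW}, it contains a unital copy of
\[
\ZZ_{2^\infty,3^\infty}=\{F\in C([0,1],M_{2^\infty}\otimes M_{3^\infty}): F(0)\in M_{2^\infty}\otimes1,\ F(1)\in1\otimes M_{3^\infty}\}.
\]
By \cite{TW}, we have $\gen(\ZZ)=2$.
\end{pargr}

\section{Results}\label{s:results}

\begin{lma}\label{l:shift}
Let $C=C^*(1,g_1,\ldots,g_d)\subset B(H)$ with $g_j$ self-adjoint, and let $h$ be a self-adjoint operator commuting with $C$. Set
\[
C_h=C^*(1,g_1+h,g_2,\ldots,g_d),\qquad P=(C\cup\{h\})''.
\]
Let $M\subset P$ be a $\sigma$-weakly closed subspace with $CM\subset M$ and $MC_h\subset M$.
If $M$ contains a full element of $C$, then $1\in M$.
\end{lma}
\begin{proof}
Let $N$ be $C''$ or $C_h''$. In both cases, $P$ is generated by $N$ and the central element $h$.
For a projection $q\in N$, the spaces $PqH$ and $NqH$ therefore have the same closed span. So the central support of $q$ in $P$ belongs to $N$.
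By \ref{p:vN}(c), the central cover in $P$ of a self-adjoint element of $N$ belongs to $N$.

Thus $\mu:=\overline{g_1}\in C''$ and $\mu+h=\overline{g_1+h}\in C_h''$.
For $y\in M$ we get
\[
yh=y(\mu+h)-\mu y\in M.
\]
It follows that $Mg_1\subset M$, and then $MC\subset M$.
So $M\cap C$ is an ideal of $C$ that contains a full element.
\end{proof}

\noindent
In \cite{TW}, generators of $A\otimes\ZZ_{2^\infty,3^\infty}$ are constructed so that one of them is orthogonal to a full element, and this leaves room for more data.
Generators of a general algebra $C$ come with no such room.
We create it by adding an element $h\in A$ to the first generator. Anything that is far from the diagonal with respect to the spectrum of $h$ can then be added to the second generator and be recovered afterwards.

\begin{prop}\label{prop:room}
Let $A$ and $C$ be commuting, separable, unital subalgebras of a unital $C^*$-algebra $E$, and assume that $C$ satisfies $(2^+)$.
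Let $p,\tilde e_1,\tilde e_2,\tilde e_3\in A$ be pairwise orthogonal, positive elements, with $\tilde e_1,\tilde e_2,\tilde e_3$ full in $A$.
Then there is a full, positive element $f\in C$ such that
\[
\gen\big(C^*(A,C,w)\big)\le\gen(C)
\]
for every self-adjoint $w\in\overline{pfEpf}$.
\end{prop}
\begin{proof}
We may assume that $d=\gen(C)$ is finite. Let $g_1,\ldots,g_d$ be self-adjoint generators of $C$ with $\|g_1\|\le0.01$.
Let $E$ act in its universal representation.

Choose $\e>0$ such that the elements $e_i=(\tilde e_i-\e)_+$ are full in $A$, and set $h=\sum_{i=1}^3i\cdot\min(\tilde e_i/\e,1)$. Then
\[
0\le h\le3,\qquad he_i=ie_i,\qquad hp=0.
\]
Consider the intervals
\[
I_1=[1.4,2.6],\qquad I_2=[2.4,3],\qquad I_3=[0,1.6],
\]
and a continuous partition of unity $\phi_1,\phi_2,\phi_3$ on $[0,3]$ with $\phi_i=0$ outside $I_i$.
Note that $\phi_1(2)=\phi_2(3)=1$.

Choose $c_1,\ldots,c_n\in A$ with $\sum_kc_k^*e_1^2c_k=1$. For this $n$, let $f,v_1,\ldots,v_n\in C$ be as in $(2^+)$.
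Let $f_1,f_2,\ldots\in C$ be orthogonal, full, positive contractions, and let $a_1,a_2,\ldots$ be dense in the unit ball of $A$. Set
\[
z_0=\sum_{k=1}^ne_1c_kp\,v_k,\qquad
z_i=\sum_{k\ge1}2^{-k}e_ia_k\phi_i(h)f_k\quad(i=1,2,3).
\]
Given $w$ as in the statement, define
\[
x_1=g_1+h,\qquad x_2=g_2+w+\sum_{i=0}^3(z_i+z_i^*),\qquad x_j=g_j\quad(j\ge3).
\]
Let $D=C^*(1,x_1,\ldots,x_d)$. Clearly $D\subset C^*(A,C,w)$, and we prove the reverse inclusion.
Note that $hw=wh=0$.

Step 1: We show that $z_0,\ldots,z_3$ and $g_2+w$ belong to $D$.
Let $Q$ be the spectral measure of $h$. We have $z_i=Q(S_i)z_iQ(T_i)$, where the rectangles $S_i\times T_i$ for $i=0,1,2,3$ are
\[
\{1\}\times\{0\},\qquad\{1\}\times I_1,\qquad\{2\}\times I_2,\qquad\{3\}\times I_3.
\]
The adjoints $z_i^*$ correspond to the rectangles $T_i\times S_i$.
Any two of these eight rectangles have distance at least $0.4$ in the maximum metric. Also, $S_i$ and $T_i$ have distance at least $0.4$.

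For a closed set $S\subset\RR$, let $\psi_S$ be a continuous function that is $1$ within distance $0.05$ of $S$ and $0$ at distance at least $0.1$ from $S$. Let $S'$ be the closed $0.15$-neighborhood of $S$.
Since $x_1$ commutes with $h$ and $\|x_1-h\|\le0.01$, we have
\[
\psi_S(x_1)Q(S)=Q(S),\qquad \psi_S(x_1)=\psi_S(x_1)Q(S').
\]
So the map $y\mapsto\psi_{S_i}(x_1)\,y\,\psi_{T_i}(x_1)$ fixes $z_i$ and annihilates the other seven elements among the $z_j,z_j^*$.
It also annihilates $g_2+w$, which commutes with $h$, because $S_i'\cap T_i'=\emptyset$.
Hence it maps $x_2$ to $z_i$. Thus $z_i\in D$ for all $i$, and then $g_2+w\in D$.

Step 2: We show that if $y\in D''$ and $hy=sy$ for a scalar $s\ne0$, then $Cy\subset D''$.
Indeed, $wy=0$, and so
\[
g_1y=(x_1-s)y,\qquad g_2y=(g_2+w)y,\qquad g_jy=x_jy\quad(j\ge3).
\]
These elements lie in $D''$ and satisfy the same equation as $y$. The claim follows by iterating and taking limits.
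In particular, $Cz_i\subset D''\cap E=D$ for $i=0,\ldots,3$.

Step 3: We show that $w\in D$.
For $c\in C$ we have $cv_k^*z_0=e_1c_kp\,cf\in D$, and hence
\[
p^2fcf=\sum_{k=1}^n(v_k^*z_0)^*(cv_k^*z_0)\in D.
\]
Thus $p^2\,\overline{fCf}\subset D$.
So $D$ contains $r:=p^2f^2$ and $rg_2r=(p^2f)(p^2fg_2f^2)$.
By Step 1, it contains $rwr=r(g_2+w)r-rg_2r$.
Since $w\in\overline{rEr}$, we get
\[
w=\lim_{k\to\infty}(r+1/k)^{-1}\,rwr\,(r+1/k)^{-1}\in D.
\]
Consequently $g_2\in D$. In the notation of Lemma \ref{l:shift}, this gives $C_h\subset D$.

Step 4: We show that $A$ and $C$ are contained in $D$.
Fix $i\in\{1,2,3\}$ and $k\ge1$, and set
\[
a=e_ia_k\phi_i(h),\qquad M=\{y\in(C\cup\{h\})'':ay\in D''\}.
\]
This is a $\sigma$-weakly closed subspace, and $MC_h\subset M$ by Step 3.
For $y\in M$ and $c\in C$, Step 2 applies to $ay$ and gives $acy=cay\in D''$. So $CM\subset M$.
Finally, $af_k^2=2^kf_kz_i\in D$, so $M$ contains the full element $f_k^2$.
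By Lemma \ref{l:shift}, we have $a\in D''\cap E=D$.

We have shown that $e_iA\phi_i(h)\subset D$ for $i=1,2,3$.
Since $e_2\phi_1(h)=e_2$ and $e_3\phi_2(h)=e_3$, the sets $e_1Ae_2$ and $e_2Ae_3$ lie in $D$.
As $e_2$ and $e_3$ are full, we get
\begin{align*}
e_1A\phi_2(h)&\subset\spn\,(e_1Ae_2)(e_2A\phi_2(h))\subset D,\\
e_1A\phi_3(h)&\subset\spn\,(e_1Ae_2)(e_2Ae_3)(e_3A\phi_3(h))\subset D.
\end{align*}
Hence $e_1A\subset D$, and so $A=\spn\,(Ae_1)(e_1A)\subset D$.
Then $g_1=x_1-h\in D$, and therefore $C\subset D$.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ and $B$ be separable, unital $C^*$-algebras, and let $C\subset B$ be a unital subalgebra. Assume that:
\begin{enumerate}[(i)]
\item $A$ contains a sequence of pairwise orthogonal, full, positive elements,
\item $C$ has a simple, infinite-dimensional, unital subalgebra or, more generally, satisfies $(2^+)$.
\end{enumerate}
Then $\gen(A\otimes_{\max}B)\le\gen(C)$.
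\end{thm}
\begin{proof}
Choose pairwise orthogonal, full, positive contractions $\tilde e_1,\tilde e_2,\tilde e_3,u_1,u_2,\ldots$ in $A$, and set $p=\sum_k2^{-k}u_k$.
Let $f\in C$ be given by Proposition \ref{prop:room}, applied in $E=A\otimes_{\max}B$.
Let $b_1,b_2,\ldots$ be dense in the unit ball of $B_\sa$, and set
\[
w=\sum_{k\ge1}2^{-k}u_kfb_kf\in\overline{pfEpf}.
\]
Then $D=C^*(A,C,w)$ satisfies $\gen(D)\le\gen(C)$.
It contains $A$ and $2^ku_kw=u_k^2fb_kf$. Since $u_k$ is full in $A$, it contains $fb_kf$.
So $fBf\subset D$. Since $f$ is full in $C$, we get $B=\spn\,CfBfC\subset D$, and hence $D=E$.
\end{proof}

\noindent
We turn to the hypothesis on $A$.
Condition (3) does not supply the elements $u_k$.
It only supplies finite families in which, in each representation, some member is linearly independent of the elements used before. We have no control over which member this is.
The next lemma makes that harmless.

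\begin{lma}\label{l:cliff}
For every $m\ge1$ there are positive elements $q_1,q_2,q_3\in\ZZ$ with invertible sum, and self-adjoint elements $\gamma_{l,j}\in\ZZ$ for $l=1,2,3$ and $j=1,\ldots,m$, such that
\[
\Big(\sum_{j=1}^m\lambda_j\gamma_{l,j}\Big)^2=|\lambda|^2q_l\qquad(\lambda\in\RR^m).
\]
\end{lma}
\begin{proof}
The algebra $M_{2^m}$ contains anticommuting self-adjoint unitaries $\sigma_1,\ldots,\sigma_m$.
Since $2^m\lfloor(3/2)^m\rfloor\ge3^m/2$, there are diagonal projections $P',P''\in M_{3^m}$ of this rank with $P'+P''\ge1$.
Their corners contain $M_{2^m}$ unitally, and hence contain copies $\sigma_j'$ and $\sigma_j''$ of the $\sigma_j$.
In $\ZZ_{2^\infty,3^\infty}\subset\ZZ$, set
\[
\gamma_{1,j}(t)=(1-t)\,\sigma_j\otimes1,\qquad
\gamma_{2,j}(t)=t\,1\otimes\sigma_j',\qquad
\gamma_{3,j}(t)=t\,1\otimes\sigma_j''.
\]
The identity holds with $q_1=(1-t)^2$, $q_2=t^2\,1\otimes P'$ and $q_3=t^2\,1\otimes P''$.
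\end{proof}

\begin{lma}\label{l:grow}
Let $A$ be a unital $C^*$-algebra without finite-dimensional representations, and let $V\subset A_\sa$ be a finite-dimensional real subspace.
Then there is a finite-dimensional real subspace $V'$ with $V\subset V'\subset A_\sa$ such that $\pi(V')\ne\pi(V)$ for every representation $\pi$ of $A$.
\end{lma}
\begin{proof}
For each $J\in\Prim(A)$, choose a subspace $U_J\subset A_\sa$ of dimension $\dim V+1$ that maps injectively to $A/J$.
The functions $J'\mapsto\|a+J'\|$ are lower semicontinuous and the unit sphere of $U_J$ is compact. So $U_J$ maps injectively to $A/J'$ for all $J'$ near $J$.
Finitely many of these neighborhoods cover the compact space $\Prim(A)$. Let $V'$ be the sum of $V$ and the corresponding spaces $U_J$.
The kernel of any representation $\pi$ lies in a primitive ideal, and so $\dim\pi(V')>\dim V$.
\end{proof}

\begin{lma}\label{l:generic}
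Let $A$ and $B$ be separable, unital $C^*$-algebras such that $A$ has no finite-dimensional representations, and set $E=A\otimes_{\max}B$.
Let $Z\subset B$ be a unital subalgebra, and let $r_1,r_2$ be full, positive elements of $Z$.
Assume that $Z$ contains a unital copy of $\ZZ$ that commutes with $r_1$.
Then $C^*(A,Z,z)=E$ for some $z\in\overline{r_1Er_2}$.
\end{lma}
\begin{proof}
Set $Y=\overline{r_1Er_2}$ and $D_z=C^*(A,Z,z)$.
For $b\in r_1Br_2$, the set $Y_b=\{z\in Y:b\in D_z\}$ is a $G_\delta$-set, since the conditions $\operatorname{dist}(b,D_z)<1/n$ are open.
We will show that $Y_b$ is dense in $Y$.
Letting $b$ run through a countable dense subset of $r_1Br_2$, Baire's theorem then gives $z$ with $r_1Br_2\subset D_z$.
This suffices, because $B=\spn\,Zr_1Br_2Z$.

Elements of the form $z_0=\sum_iv_ic_i$, with finitely many $v_i\in A_\sa$ and $c_i\in r_1Br_2$, are dense in $Y$. Fix such an element.
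Let $V_0$ be the real span of the $v_i$, and apply Lemma \ref{l:grow} three times to get $V_0\subset V_1\subset V_2\subset V_3$.
Choose $m$ and, for $l=1,2,3$, elements $a_{l,1},\ldots,a_{l,m}$ that span $V_l$.
Let $q_l$ and $\gamma_{l,j}$ be as in Lemma \ref{l:cliff}, taken in the copy of $\ZZ$ that commutes with $r_1$.
For $\eta>0$, set
\[
z=z_0+\eta\sum_{l=1}^3\sum_{j=1}^ma_{l,j}\gamma_{l,j}b\in Y.
\]
It remains to show that $b\in D_z$.

Suppose not. By \ref{p:vN}(a), there are a representation $\pi$ of $E$ and a self-adjoint $T\in\pi(D_z)'$ with $[T,\pi(b)]\neq0$.
We pass to an irreducible representation of $C^*(\pi(E),T)$ that does not annihilate this commutator. So we may assume that $\pi(E)$ and $T$ together act irreducibly.
Both $\pi(B)$ and $T$ commute with $\mathcal M=\pi(A)''$, and therefore $\mathcal M$ is a factor.
Suppressing $\pi$, we have
\begin{equation}\label{eq:comm}
0=[T,z]=\sum_iv_i\,[T,c_i]+\eta\sum_{l,j}a_{l,j}\cdot\gamma_{l,j}[T,b],
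\end{equation}
where $v_i,a_{l,j}\in\mathcal M$ and $[T,c_i],\gamma_{l,j}[T,b]\in\mathcal M'$.

We show successively for $l=3,2,1$ that $q_l[T,b]=0$.
Assume that this is known for all $l'>l$. Since $\gamma_{l',j}$ is self-adjoint with square $q_{l'}$, the terms of \eqref{eq:comm} with $l'>l$ vanish.
Choose a nonzero real-linear functional $\omega$ on $\pi(V_l)$ that vanishes on $\pi(V_{l-1})$, and extend it to the complex span.
By \ref{p:vN}(b), we may apply $\omega\otimes\mathrm{id}$ to the remaining terms. This gives
\[
\sum_j\lambda_j\gamma_{l,j}[T,b]=0,\qquad\text{where }\lambda=(\omega(a_{l,j}))_j\in\RR^m\setminus\{0\}.
\]
Multiplying by $\sum_j\lambda_j\gamma_{l,j}$, we get $q_l[T,b]=0$.

Since $q_1+q_2+q_3$ is invertible, it follows that $[T,b]=0$, a contradiction.
\end{proof}

\noindent
For the converse we need one algebra that contains $\ZZ$ and is not finitely generated. A dimension count in the spirit of topological free entropy, \cite{Voi}, provides it.

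\begin{lma}\label{l:big}
There is a separable, unital $C^*$-algebra that contains $\ZZ$ unitally and is not finitely generated.
\end{lma}
\begin{proof}
Let $\Omega_n$ be the compact space of all sequences $s=(s_1,s_2,\ldots)$ of self-adjoint contractions in $M_{2^n}$, and set
\[
R=\prod_nC(\Omega_n,M_{2^n})\Big/\bigoplus_nC(\Omega_n,M_{2^n}).
\]
Constant functions give a unital copy of $M_{2^\infty}$ in $R$. Let $b_i\in R$ be the class of the coordinate functions $s\mapsto s_i$.
Then $B=C^*(M_{2^\infty},b_1,b_2,\ldots)$ contains $\ZZ$ unitally.

Suppose that $B$ is generated by self-adjoint elements $x_1,\ldots,x_N$.
Choose noncommutative polynomials $P_i$ with $\|P_i(x_1,\ldots,x_N)-b_i\|<1$ for $i\le N+1$.
Lifting the $x_j$, we obtain for large $n$ a continuous map $x\colon\Omega_n\to((M_{2^n})_\sa)^N$ such that $\|P_i(x(s))-s_i\|<1$ for all $s$ and all $i\le N+1$.
The sequences $(s_1,\ldots,s_{N+1},0,\ldots)$ with $\max_i\|s_i\|=1$ form a sphere of dimension $(N+1)4^n-1\ge N4^n$.
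By the Borsuk--Ulam theorem, $x(s)=x(-s)$ for some $s$ in this sphere.
Then $\|2s_i\|<2$ for all $i\le N+1$, which is absurd.
\end{proof}

\begin{thm}\label{thm:Z}
For a separable, unital $C^*$-algebra $A$, the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ has no finite-dimensional representations.
\item $A\otimes_{\max}B$ is singly generated for every separable, unital $C^*$-algebra $B$ that contains $\ZZ$ unitally.
\item $A\otimes_{\max}B$ is finitely generated for every such $B$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a), let $B$ be as in (b), and set $E=A\otimes_{\max}B$.
Write the copy of $\ZZ$ in $B$ as $Z=Z_1\otimes Z_2\otimes Z_3$ with $Z_i\cong\ZZ$.
Choose pairwise orthogonal, nonzero, positive elements $p_1,p_2,\tilde e_1,\tilde e_2,\tilde e_3\in Z_1$, and set $p=p_1+p_2$.
Apply Proposition \ref{prop:room} to the commuting subalgebras $C^*(A,Z_1,Z_3)$ and $Z_2$ of $E$.
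We obtain a nonzero, positive $f\in Z_2$ such that $C^*(A,Z,w)$ is singly generated for every self-adjoint $w\in\overline{pfEpf}$.

The elements $r_1=p_1f$ and $r_2=p_2f$ are orthogonal, are full in $Z$, and commute with $Z_3$.
By Lemma \ref{l:generic}, there is $z\in\overline{r_1Er_2}$ with $C^*(A,Z,z)=E$.
Set $w=z+z^*\in\overline{pfEpf}$. Then $z=\lim_nr_1^{1/n}wr_2^{1/n}$, and so $C^*(A,Z,w)=E$. This proves (b).

Clearly (b) implies (c).
If (a) fails, then $A\otimes_{\max}B$ has a quotient $M_k(B)$ for some $k$.
The entries of generators of $M_k(B)$ generate $B$. So (c) fails for the algebra $B$ of Lemma \ref{l:big}.
\end{proof}

\section{Counterexamples}\label{s:counter}

\noindent
All algebras in this section are nuclear. Vector bundles are complex and Hermitian, and we suppress pullbacks from the notation.

\begin{pargr}\label{p:tower}
By a \emph{tower} we mean an inductive system of the following form.
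Let $X_0$ be a point and $\EE_0=\CC$. For $j\ge1$, let
\[
X_j=X_{j-1}\times\CP^{\ell_j},\qquad\EE_j=\EE_{j-1}\oplus(\zeta_j\otimes\GG_j),
\]
where $\zeta_j$ is the tautological line bundle over $\CP^{\ell_j}$ and $\GG_j$ is a bundle of rank $n_j\ge1$ over $X_{j-1}$.
The algebras are $A_j=\Gamma(\End\EE_j)$. The connecting maps are
\[
a\mapsto a\oplus(1_{\zeta_j}\otimes\psi_j(a))
\]
for unital morphisms $\psi_j\colon A_{j-1}\to\Gamma(\End\GG_j)$.
We call $\ell_j$ the \emph{dimension} and $n_j$ the \emph{increment} of the $j$-th step.

The tensor product of finitely many towers is again a tower if we advance one factor at a time, in any order.
A step keeps its dimension. Its bundle $\GG_j$ is tensored with the current bundles of the other factors, so its increment is multiplied by their ranks.
\end{pargr}

\begin{pargr}\label{p:Vill}
Given integers $m_j\ge1$ and $\ell_j\ge0$, choose points $\xi_j\in X_{j-1}$ such that, for every $i$, the images of the $\xi_j$ with $j>i$ are dense in $X_i$.
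Let $\GG_j$ be the trivial bundle with fiber $\CC^{m_j}\otimes\EE_{j-1}|_{\xi_j}$, and let $\psi_j(a)=1\otimes a(\xi_j)$.
The ranks $r_j$ of the $\EE_j$ satisfy $r_j=(1+m_j)r_{j-1}$.
We denote the limit of this tower by $V((m_j),(\ell_j))$.

This is an infinite-dimensional, unital AH-algebra, and it is simple.
Indeed, a nonzero $a\in A_i$ does not vanish at the image of some $\xi_j$. Then its image in $A_j$ vanishes nowhere, and hence is full.
\end{pargr}

\begin{lma}\label{l:euler}
Let $A$ be the limit of a tower, and let $N\ge1$ and $i\ge0$.
Let $W\to X_i$ be a continuous map from a compact manifold, and let $K$ be a subbundle of rank $k\ge1$ of the pullback of $\EE_i$ to $W$. Assume that:
\begin{enumerate}[(i)]
\item the Euler class satisfies $e(\Hom(K,\EE_i\ominus K))^N\ne0$ in $H^*(W;\mathbb Z)$,
\item $\ell_j\ge Nkn_j$ for all $j>i$.
\end{enumerate}
Then $C^*(1,a_1,\ldots,a_N)$ has a $k$-dimensional representation for all $a_1,\ldots,a_N\in A_\sa$.
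\end{lma}

\noindent
Condition (i) holds for $W=X_i$ and $K=\EE_i$, since the zero bundle has Euler class $1$.

\begin{proof}
For $j\ge i$, set $W_j=W\times\CP^{\ell_{i+1}}\times\dots\times\CP^{\ell_j}$. This space maps to $X_j$, and over it we consider $\mathcal N_j=\Hom(K,\EE_j\ominus K)$.
For $j>i$ we have $\mathcal N_j=\mathcal N_{j-1}\oplus(\zeta_j\otimes\Hom(K,\GG_j))$. With $y=c_1(\zeta_j)$, this gives
\[
e(\mathcal N_j)^N=e(\mathcal N_{j-1})^N\cdot\big(y^{Nkn_j}+\text{lower powers of }y\big),
\]
where the coefficients lie in $H^*(W_{j-1})$.
The ring $H^*(W_j)$ is free over $H^*(W_{j-1})$ with basis $1,y,\ldots,y^{\ell_j}$.
By (i), (ii) and induction, $e(\mathcal N_j)^N\ne0$ for all $j\geq i$.
Hence any $N$ sections of $\mathcal N_j$ have a common zero.

Let $\omega$ be a point of the compact space $W_\infty=\varprojlim W_j$, and let $P$ be the projection onto the fiber $K_\omega$. For $a\in A_j$ with $j\ge i$, set
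\[
\beta_\omega(a)=\|(1-P)a(\omega)P\|,\qquad\kappa_\omega(a)=Pa(\omega)P\in\End(K_\omega).
\]
These maps are contractive and compatible with the connecting maps, so they extend to $A$.
For each $a\in A$, the function $\omega\mapsto\beta_\omega(a)$ is continuous. Moreover,
\[
\beta_\omega(ab)\le\beta_\omega(a)\|b\|+\|a\|\beta_\omega(b),\qquad
\|\kappa_\omega(ab)-\kappa_\omega(a)\kappa_\omega(b)\|\le\|a\|\beta_\omega(b).
\]

Approximate $a_1,\ldots,a_N$ by elements of some $A_j$, and apply the first paragraph to the sections $(1-P)aP$ that these elements define.
It follows that the infimum of $\max_\nu\beta_\omega(a_\nu)$ over $\omega\in W_\infty$ is zero. By compactness it is attained at some $\omega$.
Then $\beta_\omega$ vanishes on $C^*(1,a_1,\ldots,a_N)$, and $\kappa_\omega$ is a representation of this algebra.
\end{proof}

\begin{thm}\label{thm:powers}
There is a simple, infinite-dimensional, separable, unital AH-algebra $A$ such that, for every $s\ge1$, every finitely generated, unital subalgebra of $A^{\otimes s}$ has a finite-dimensional representation.
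In particular, $A^{\otimes s}$ is not finitely generated.
\end{thm}
\begin{proof}
Let $A=V((m_j),(\ell_j))$ with $m_j=1$ and $\ell_j=2^{j^2}$, so that $r_j=2^j$.
Present $A^{\otimes s}$ as a tower by advancing the factors cyclically.
Given $N$, choose $i\ge2s+\log_2N$. Let $K$ be the whole bundle at the stage $A_i^{\otimes s}$, which has rank $2^{si}$.
Every later step moves a factor to some level $j>i$. It has dimension $2^{j^2}$ and increment at most $2^{sj}$.
Since
\[
N\cdot2^{si}\cdot2^{sj}\le N2^{2sj}\le2^{j^2},
\]
Lemma \ref{l:euler} applies.
The last assertion follows because $A^{\otimes s}$ is simple and infinite-dimensional.
\end{proof}

\begin{rmk}
The infinite tensor power of this algebra is $\ZZ$-stable by a theorem of Dadarlat and Toms, \cite{DT}, since $A$ has a unital, homogeneous subalgebra without characters. It is therefore singly generated by \cite{TW}.
\end{rmk}

\noindent
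Next we show that Theorem \ref{thm:main} is sharp.
The generators in Step 1 below use the matrix coding of Olsen and Zame, \cite{OZ}.

\begin{thm}\label{thm:sharp}
For every integer $d\ge2$ there are simple, infinite-dimensional, separable, unital AH-algebras $A$ and $B$ with
\[
\gen(A\otimes B)=\gen(B)=d.
\]
\end{thm}
\begin{proof}
Set $r_0=1$. Recursively, choose $m_j\ge2$ so large that
\begin{equation}\label{eq:m}
\binom{m_j-1}{2}\ge2^{j+5}d\,r_{j-1}m_j,
\end{equation}
and set $r_j=(1+m_j)r_{j-1}$.
Let $\ell_1=(d-2)m_1$ and $\ell_j=2^jd\,r_j$ for $j\ge2$. Define
\[
B=V\big((m_j),(\ell_j)\big),\qquad A=V\big((1),(2^jd\,r_j)\big).
\]
By Theorem \ref{thm:main}, we have $\gen(A\otimes B)\le\gen(B)$.
So it suffices to show that $\gen(B)\le d\le\gen(A\otimes B)$.
Below, $X_j$, $\EE_j$ and $B_j$ refer to the tower of $B$.

Step 1: We show that $\gen(B)\le d$.
The complex dimension $L_j=\ell_1+\dots+\ell_j$ of $X_j$ satisfies $L_j+1\le2^{j+1}d\,r_j$.

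We define rank-one projections $e_j\in B_j$, starting with $e_0=1$.
The elements $e_{ab}^{(j)}=1_{\zeta_j}\otimes e_{ab}\otimes e_{j-1}(\xi_j)$, for $a,b\le m_j$, are matrix units in $B_j$. We have
\[
e_{j-1}=p_j+\sum_ae_{aa}^{(j)}
\]
in $B_j$, where $p_j$ is a rank-one projection in the summand $\EE_{j-1}$. Set $e_j=e_{11}^{(j)}$.

The space $e_jB_jp_j$ consists of the sections of a line bundle over $X_j$.
By transversality, it contains $L_j+1$ sections without a common zero. These generate it as a module over $e_jB_je_j\cong C(X_j)$.
Divide these sections into packets of at most $m_j$, and for each packet $(s_a)_a$ form the column $\sum_ae_{a1}^{(j)}s_a$.
We obtain a set $T_j\subset(e_{j-1}-p_j)Bp_j$ of at most $\lceil(L_j+1)/m_j\rceil$ elements.
For $j=1$ this number is $d-1$, and we write $T_1=\{t_2,\ldots,t_d\}$.

Since $X_j$ embeds into $\RR^{4L_j+1}$, the algebra $e_jB_je_j$ has $4L_j+1$ generators.
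Let $S_j\subset e_jBe_j$ consist of these generators and the elements of $T_{j+1}$. Then
\[
|S_j|\le2^{j+3}d\,r_j+2^{j+3}d\,r_j\le2^{j+5}d\,r_{j-1}m_j.
\]
By \eqref{eq:m}, we can list $S_j$, with repetitions, as $(c_{ab}^{(j)})_{2\le a<b\le m_j}$. Set
\[
y_j=\sum_{b\ge2}e_{1b}^{(j)}+\sum_{2\le a<b}e_{a1}^{(j)}c_{ab}^{(j)}e_{1b}^{(j)}.
\]

The projections $p_j$ and $e_{aa}^{(j)}$, for $j\ge1$ and $a\ge2$, are pairwise orthogonal.
Let $x_1$ be their sum with distinct positive coefficients that tend to zero.
Choose $\e_j>0$ with $\sum_j\e_j\|y_j\|<\infty$, and set
\[
x_2=t_2+t_2^*+\sum_{j\ge1}\e_j(y_j+y_j^*),\qquad x_i=t_i+t_i^*\quad(3\le i\le d).
\]

Let $D=C^*(1,x_1,\ldots,x_d)$.
By functional calculus, $D$ contains all $p_j$ and all $e_{aa}^{(j)}$ with $a\ge2$. By induction it contains all $e_j$.
We have $t_i=(1-p_1)x_ip_1\in D$.
Since $e_jy_je_j=0$ and $y_{j'}\in e_jBe_j$ for $j'>j$, we also have
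\[
e_{aa}^{(j)}x_2e_{bb}^{(j)}=\e_j\,e_{aa}^{(j)}y_je_{bb}^{(j)}\qquad(a<b).
\]
So $D$ contains all matrix units and all the sets $S_j$ and $T_j$.
It therefore contains $e_jB_je_j$ and $e_jB_jp_j$, and hence $e_jB_je_{j-1}$.

Suppose that $B_{j-1}\subset D$. Since $e_{j-1}$ is full in $B_{j-1}$, we get $e_jB_j\subset D$. Since $e_j$ is full in $B_j$, we get $B_j\subset D$.
By induction, $D=B$.

Step 2: We show that $\gen(A\otimes B)\ge d$.
This is clear for $d=2$, so let $N=d-1\ge2$.
Present $A\otimes B$ as the tower
\[
A_0\otimes B_0\to A_0\otimes B_1\to A_1\otimes B_1\to A_1\otimes B_2\to\cdots.
\]
Every step after the first moves one factor to some level $j$. It has dimension $2^jd\,r_j$ and increment at most $2^{j-1}r_j$.
So condition (ii) of Lemma \ref{l:euler} holds with $i=k=1$.

Write $m=m_1$. The bundle at the first stage is $\EE_1=\CC\oplus\zeta_1^{\oplus m}$ over $\CP^{\ell_1}$.
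Let $W$ be its projectivization, and let $K$ be the tautological line bundle over $W$.
Set $y=c_1(\zeta_1)$, $t=c_1(K^*)$ and $u=t+y$.
The ring $H^*(W)$ is free over $\mathbb Z[y]/(y^{\ell_1+1})$ with basis $1,t,\ldots,t^m$, and $tu^m=0$.
The bundle $\CC\oplus\Hom(K,\EE_1\ominus K)\cong K^*\otimes\EE_1$ has total Chern class $(1+t)(1+u)^m$. Hence
\[
e(\Hom(K,\EE_1\ominus K))=u^m+mtu^{m-1}.
\]
Using $tu^m=0$ and $m,N\ge2$, we find that the $N$-th power of this class is
\[
u^{Nm}=u^my^{(N-1)m}=t^my^{\ell_1}\ne0.
\]
By Lemma \ref{l:euler}, any $d-1$ self-adjoint elements of $A\otimes B$ lie in a unital subalgebra that has a character.
Since $A\otimes B$ has no character, they do not generate it.
\end{proof}

\section{Applications}\label{s:appl}

\noindent
Theorem \ref{thm:main} can be applied to either factor of a tensor product. This gives the part of the theorem of Ge and Popa that remains true for $C^*$-algebras.

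\begin{cor}\label{c:min}
Let $A$ and $B$ be separable, unital $C^*$-algebras that satisfy (1), for instance simple, infinite-dimensional ones. Then
\[
\gen(A\otimes_{\max}B)\le\min\{\gen(A),\gen(B)\}.
\]
In particular, the tensor product is singly generated as soon as one factor is.
\end{cor}

\noindent
The first simple, unital, infinite-dimensional algebra without a unital copy of $\ZZ$ was found in \cite{DHTW}.
The following example is in addition singly generated. So Theorem \ref{thm:main} has a strictly weaker hypothesis than \cite[Theorem 3.5]{TW} even when $\gen(C)=2$.

\begin{exmpl}\label{ex:noZ}
Let $B$ be the algebra from the proof of Theorem \ref{thm:sharp} for $d=2$.
It is simple and singly generated. By Theorem \ref{thm:main}, $A\otimes B$ is singly generated for every separable, unital $A$ that satisfies (2).
We claim that $\ZZ$ does not embed unitally into $B$.

Suppose that it does, and apply Lemma \ref{l:cliff} with $m=6r_1+1$.
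After a small perturbation, we obtain self-adjoint elements $\gamma_{l,k}$ in some $B_j$ such that $\sum_l(\sum_k\lambda_k\gamma_{l,k})^2$ is invertible for all $\lambda\in S^{m-1}$.
Let $\sigma$ be the unit section of $\EE_0\subset\EE_j$. Then $(\sum_k\lambda_k\gamma_{l,k}\sigma)_{l=1,2,3}$ vanishes nowhere and is odd in $\lambda$.
It therefore defines a nowhere vanishing section of $\Lambda\otimes_\RR\EE_j^{\oplus3}$ over $\mathbb{RP}^{m-1}\times X_j$, where $\Lambda$ is the tautological real line bundle.

Since $\ell_1=0$, we have $\EE_j=\CC^{r_1}\oplus\bigoplus_{i=2}^j\zeta_i^{\oplus n_i}$.
With $t=w_1(\Lambda)$ and $y_i=w_2(\zeta_i)$, the top Stiefel--Whitney class of $\Lambda\otimes_\RR\EE_j^{\oplus3}$ is
\[
t^{6r_1}\prod_{i=2}^j(t^2+y_i)^{3n_i}.
\]
It contains the monomial $t^{6r_1}\prod_iy_i^{3n_i}$, which is nonzero because $\ell_i\ge3n_i$ for $i\ge2$. This is a contradiction.
\end{exmpl}

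\noindent
It is shown in \cite[Section 4]{TW} that $C_r^*(\Lambda\times\Gamma)$ is singly generated when both countable groups contain a non-cyclic free subgroup.
By Theorem \ref{thm:Z}, one of the two groups only has to be non-amenable.

\begin{cor}\label{c:groups}
Let $\Gamma$ be a countable group with a non-cyclic free subgroup.
Then $A\otimes_{\max}C_r^*(\Gamma)$ is singly generated for every separable, unital $C^*$-algebra $A$ without finite-dimensional representations.
In particular, $C_r^*(\Lambda\times\Gamma)$ is singly generated for every countable, non-amenable group $\Lambda$.
\end{cor}
\begin{proof}
By a result of Robert, \cite{Rob}, the algebra $\ZZ$ embeds unitally into $C_r^*(F_\infty)$, and hence into $C_r^*(\Gamma)$; see \cite[Proposition 4.2]{TW}.
So Theorem \ref{thm:Z} gives the first statement.
If $\Lambda$ is non-amenable, then $C_r^*(\Lambda)$ has no finite-dimensional representations, and $C_r^*(\Lambda\times\Gamma)$ is a quotient of $C_r^*(\Lambda)\otimes_{\max}C_r^*(\Gamma)$.
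\end{proof}

\noindent
We close with two questions that our methods leave open. The first asks for a common generalization of Theorems \ref{thm:main} and \ref{thm:Z}.

\begin{quest}
Does Theorem \ref{thm:main} remain true if $A$ is only assumed to have no finite-dimensional representations?
\end{quest}

\noindent
The algebras of Section \ref{s:counter} need many generators because every subalgebra with few generators has a finite-dimensional representation. For tensor products this might be the only obstruction.

\begin{quest}
Let $A$ and $B$ be simple, infinite-dimensional, separable and unital. Suppose that $A\otimes_{\min}B$ has a singly generated, unital subalgebra without finite-dimensional representations. Is $A\otimes_{\min}B$ singly generated?
\end{quest}

\end{document}
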